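\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\ldiv{\backslash}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\B{\mathcal B}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\supp{\mathrm{supp}}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\aut#1{\mathrm{Aut}(#1)}
\def\totmlt#1{\mathrm{TMlt}(#1)}

\begin{document}

\title{Loops with solvable multiplication groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

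\begin{abstract}
Vesanen proved that a finite loop with a solvable multiplication group is solvable in the sense of Bruck. We determine what happens to this theorem for infinite loops, and for the stronger notion of solvability supplied by commutator theory.

The theorem is false for infinite loops: there is a nontrivial perfect loop whose multiplication group has derived length at most $4$. Nevertheless, every simple loop with a solvable multiplication group is a group of prime order, and every loop whose total multiplication group has derived length $d$ has derived length at most $2d$.

We also describe all finite loops with solvable multiplication groups. They are congruence solvable, except for obstructions caused by the groups $\SL_2(2)$ and $\SL_2(3)$. An exception of order $n$ exists if and only if $n$ is a proper multiple of $4$ or of $9$.
\end{abstract}

\maketitle

\section{Introduction}

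A \emph{loop} is a set $Q$ with a multiplication and an identity element $1$ in which all translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijections. The translations generate the \emph{multiplication group} $\mlt Q$, and a large part of loop theory consists of reading the structure of $Q$ from this permutation group. Albert \cite{A} showed that $Q$ is simple if and only if $\mlt Q$ is primitive, and Bruck \cite{B1} showed that $Q$ is centrally nilpotent whenever $\mlt Q$ is nilpotent. Neither result requires $Q$ to be finite.

Solvability is less well understood, and it has two competing definitions. Let $Q'$ be the least normal subloop for which $Q/Q'$ is an abelian group, and put $Q^{[0]}=Q$, $Q^{[i+1]}=(Q^{[i]})'$. The loop $Q$ is \emph{classically solvable}, or solvable in the sense of Bruck, if $Q^{[n]}=1$ for some $n$. The least such $n$ is its \emph{derived length}. If $Q'=Q$, then $Q$ is \emph{perfect}. The second definition uses the commutator $[A,B]_Q$ of normal subloops, which Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{SV} obtained from the Freese--McKenzie theory \cite{FM}. Put $Q^{(0)}=Q$, $Q^{(i+1)}=[Q^{(i)},Q^{(i)}]_Q$, and call $Q$ \emph{congruence solvable} if $Q^{(n)}=1$ for some $n$. This is a strictly stronger property. It says that $Q$ is an iterated abelian extension, and for finite loops it is equivalent to the inability to express all Boolean functions \cite{LMT,SV2}.

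The main general result on solvable loops is a theorem of Vesanen \cite{V} from 1996:
\begin{center}
\emph{If $Q$ is a finite loop and $\mlt Q$ is solvable, then $Q$ is classically solvable.}
\end{center}
It leaves two questions open.

First, is finiteness needed? Closely related is the question whether the derived length of a finite loop is bounded in terms of the derived length of its multiplication group. Infinite loops with solvable multiplication groups have been studied in special situations, such as topological loops of small dimension \cite{F}. To our knowledge it was not even known whether such a loop can be simple.

Second, is $Q$ congruence solvable? The paper \cite{SV} asks how congruence solvability is reflected in the total multiplication group $\totmlt Q\ge\mlt Q$, and it gives a loop of order $8$ that is not congruence solvable although $\totmlt Q$ is solvable \cite[Example 9.3]{SV}. The relations between the solvability properties of a loop and of its permutation groups are discussed further in \cite{SV2}. Later positive results concern special varieties. For instance, Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV} proved that Moufang loops of odd order are congruence solvable.

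We answer both questions. Finiteness cannot be dropped, but Vesanen's theorem has two extensions that hold in all loops. For finite loops the stronger conclusion does hold, up to two small obstructions, one of which accounts for the loop of order $8$. The proofs use neither Vesanen's theorem nor the classification of finite simple groups. The results are stated in Section \ref{Sc:summary}.

For the basic facts about loops we refer to \cite{B2}, and for their commutator theory to \cite{SV,SV2}.

\section{Summary of results}\label{Sc:summary}

\subsection*{Infinite loops}

We start with the negative result, which is proved in Section \ref{Sc:Examples}.

\begin{theorem}\label{Th:Counter}\
\begin{enumerate}
\item[(i)] There is a nontrivial perfect loop whose multiplication group is solvable of derived length at most $4$.
\item[(ii)] For every prime $p$ there are centrally nilpotent loops of $p$-power order and of arbitrarily large derived length whose multiplication groups have derived length at most $4$.
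\item[(iii)] There is a loop generated by one element that has a solvable multiplication group and is not classically solvable.
\end{enumerate}
\end{theorem}

A \emph{section} of a loop is a homomorphic image of a subloop. A finite loop is classically solvable if and only if all its simple sections are groups of prime order. When Vesanen's theorem is stated in this way, it holds with no finiteness assumption.

\begin{theorem}\label{Th:Simple}
Let $Q$ be a loop, finite or infinite.
\begin{enumerate}
\item[(i)] If $Q$ is simple and is not a group of prime order, then $\mlt Q$ is not solvable, and all its solvable normal subgroups are metabelian.
\item[(ii)] If $\mlt Q$ is solvable, then every simple section of $Q$ is a group of prime order.
\end{enumerate}
\end{theorem}

A nontrivial finitely generated loop has a simple quotient. Hence a loop as in Theorem \ref{Th:Counter}(i) cannot be finitely generated.

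\subsection*{Total multiplication groups}

Write $x\ldiv y=L_x^{-1}(y)$, $y/x=R_x^{-1}(y)$ and $M_x(y)=y\ldiv x$. The \emph{total multiplication group} is
\begin{displaymath}
    \totmlt Q=\langle L_x,R_x,M_x;\;x\in Q\rangle.
\end{displaymath}
This is the group on which the description of the commutator in \cite{SV} is based. Unlike $\mlt Q$, it controls the derived length of every loop.

\begin{theorem}\label{Th:Total}
Let $Q$ be a loop and $S$ a solvable normal subgroup of $\totmlt Q$ of derived length $d$. Then the orbit $S(1)$ is a classically solvable normal subloop of derived length at most $2d$. In particular, if $\totmlt Q$ is solvable, then $Q$ is classically solvable.
\end{theorem}

It follows that the original form of Vesanen's theorem is true for all inverse property loops; see Corollary \ref{Cr:IP}.

\subsection*{Finite loops and congruence solvability}

Let $V\neq0$ be a finite vector space over $\F_p$ and let $H\le\GL(V)$ be irreducible and solvable. Call a bilinear mapping $B:V\times V\to V$ \emph{$H$-admissible} if either $B=0$, or $p\in\{2,3\}$ and there is a decomposition $V=V_1\oplus\dots\oplus V_k$ into planes such that $\SL(V_1)\times\dots\times\SL(V_k)\unlhd H$ and
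\begin{displaymath}
    B\Big(\sum x_i,\sum y_i\Big)=\sum f_i(x_i)f_i(y_i)u_i\qquad(x_i,y_i\in V_i)
\end{displaymath}
for some linear forms $f_i$ on $V_i$ and some $u_i\in\ker f_i$. The next theorem gives a recursive construction of all finite loops with solvable multiplication groups.

\begin{theorem}\label{Th:Structure}
Let $N$ be a minimal normal subloop of a finite loop $Q$. Then $\mlt Q$ is solvable if and only if $\mlt{Q/N}$ is solvable and, for some $V$ and $H$ as above, $Q$ can be identified with $V\times Q/N$ so that $(0,1)$ is the identity element, $N=V\times 1$, and
\begin{equation}\label{Eq:Extension}
    (x,r)(y,s)=\big(\varphi_{r,s}x+\psi_{r,s}y+B_{r,s}(\varphi_{r,s}x,\psi_{r,s}y)+\theta_{r,s},\ rs\big),
\end{equation}
where $\varphi_{r,s},\psi_{r,s}\in H$, $\theta_{r,s}\in V$, and every $B_{r,s}$ is $H$-admissible.
\end{theorem}

When all $B_{r,s}$ vanish, as they must for $p\ge5$, formula \eqref{Eq:Extension} is the abelian extension of \cite{SV2}. This leads to the following strengthening of Vesanen's theorem. A \emph{proper multiple} of $m$ is a number $km$ with $k\ge2$.

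\begin{theorem}\label{Th:Congruence}
Let $Q$ be a finite loop.
\begin{enumerate}
\item[(i)] If $\mlt Q$ is solvable, then $Q$ is congruence solvable, unless there is $p\in\{2,3\}$ such that $|Q|$ is a proper multiple of $p^2$ and $\F_p^2\rtimes\SL_2(p)$ is a section of $\mlt Q$.
\item[(ii)] If $\totmlt Q$ is solvable, then $Q$ is congruence solvable, unless $|Q|$ is a proper multiple of $4$.
\end{enumerate}
In both statements, there are exceptions of every order that is allowed.
\end{theorem}

In particular, a loop whose multiplication group has odd order is congruence solvable; see Corollary \ref{Cr:Odd}.

\subsection*{Irreducible groups generated by multiplications}

A \emph{product} on an abelian group $V$ is a biadditive mapping $B:V\times V\to V$. Define endomorphisms of $V$ by
\begin{displaymath}
    \ell_x(y)=B(x,y)=r_y(x),\qquad \lambda_x=1+\ell_x,\qquad\rho_y=1+r_y.
\end{displaymath}
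We call $\lambda_x$ and $\rho_y$ the \emph{multiplications} of $B$, and we say that $B$ is \emph{quasiregular} if all of them are bijective. In that case
\begin{displaymath}
    x\circ y=x+y+B(x,y)=x+\lambda_x(y)=y+\rho_y(x)
\end{displaymath}
is a loop operation on $V$, and we denote the resulting loop by $V_B$. A group $H\le\aut V$ is \emph{irreducible} if $V\ne0$ and the only $H$-invariant subgroups are $0$ and $V$.

Theorems \ref{Th:Simple} and \ref{Th:Structure} are both deduced from the following result, which is proved in Section \ref{Sc:Proof}. No finiteness condition is imposed on $V$.

\begin{theorem}\label{Th:Irreducible}
Let $\B$ be a nonempty set of nonzero quasiregular products on an abelian group $V$, and suppose that their multiplications generate an irreducible group $H$. Then $F=\End_H(V)$ is a field, $H\not\le F^*$, and one of the following holds:
\begin{enumerate}
\item[(a)] every solvable normal subgroup of $H$ is contained in $F^*$;
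\item[(b)] $V\cong\F_p^2$ and $H=\SL_2(p)$, where $p\in\{2,3\}$.
\end{enumerate}
\end{theorem}

A related result in the associative case is the theorem of Amberg and Sysak \cite{AS} that a radical ring with a solvable adjoint group is Lie solvable.

\subsection*{Auxiliary definitions and facts}

The \emph{inner mapping group} $\inn Q$ is the stabilizer of $1$ in $\mlt Q$. A mapping of an abelian group into itself is \emph{affine} if it is the sum of an endomorphism, its \emph{linear part}, and a constant.

A normal subloop $N$ is \emph{abelian in} $Q$ if $[N,N]_Q=1$. A loop is congruence solvable if and only if it has a finite chain of normal subloops from $1$ to $Q$ in which each factor $Q_{i+1}/Q_i$ is abelian in $Q/Q_i$. The commutator is monotone in both arguments. Beyond this, we need two facts about it.
\begin{enumerate}
\item[(F1)] If $N\unlhd Q$, $a\in N$, and $s,u,v\in Q$ satisfy $u/v\in N$, then $R_{u,s}(a)/R_{v,s}(a)\in[N,N]_Q$, where $R_{u,s}(a)=((as)u)/(su)$. This is a part of \cite[Theorem 2.2]{SV}.
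\item[(F2)] A normal subloop $N$ is abelian in $Q$ if and only if $Q$ can be written in the form \eqref{Eq:Extension}, with $V$ an abelian group, $N=V\times1$, $\varphi_{r,s},\psi_{r,s}\in\aut V$, and all $B_{r,s}=0$ \cite[Theorem 4.1]{SV2}.
\end{enumerate}

\section{Abelian normal subgroups of multiplication groups}\label{Sc:Affine}

In this section $Q$ is a loop, and $G$ stands for either $\mlt Q$ or $\totmlt Q$.

\subsection{Affine coordinates}

The congruences of $Q$ are exactly the $G$-invariant equivalence relations. Hence, for $S\unlhd G$, the orbit $S(1)$ is a normal subloop, and the orbits of $S$ are its cosets. If $N\unlhd Q$, then $G$ induces $\mlt{Q/N}$, respectively $\totmlt{Q/N}$, on the cosets of $N$. The multiplication group of a section of $Q$ is a section of $\mlt Q$.

The passage from an affine multiplication group to a nonassociative ring is familiar from the study of finite simple loops; compare \cite{V}, \cite[Section 8]{JKNV} and \cite{GKN}. We need it for every pair of cosets of a normal subloop.

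Let $A$ be an abelian normal subgroup of $G$, and let $N=A(1)$. Then $A$ induces a regular abelian group on $N$. We can thus regard the set $N$ as an abelian group $V$, whose zero is the identity element of $Q$, so that $A$ induces the group of all mappings $x\mapsto x+a$. The setwise stabilizer $G_N$ normalizes this group. It therefore induces an affine group $V\rtimes H$ on $V$, where $H\le\aut V$ is the group induced by the stabilizer of $1$.

\begin{lemma}\label{Lm:Coordinates}
With this notation, fix $u,v\in Q$ and put $x*y=((xu)(yv))/(uv)$ for $x,y\in N$.
\begin{enumerate}
\item[(i)] There are $\varphi,\psi\in H$ and a quasiregular product $B$ on $V$, with all multiplications in $H$, such that $x*y=\varphi x+\psi y+B(\varphi x,\psi y)$. For $u=v=1$ we obtain $N=V_B$.
\item[(ii)] If $G=\totmlt Q$, then all mappings $M_z$ of the loop $V_B$ are affine.
\item[(iii)] If $N$ is a minimal normal subloop of $Q$, then $H$ is irreducible.
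\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mappings $y\mapsto x*y$ and $x\mapsto x*y$ are restrictions of the elements $R_{uv}^{-1}L_{xu}R_v$ and $R_{uv}^{-1}R_{yv}R_u$ of $G_N$, so they lie in $V\rtimes H$. As $0*0=0$, the mappings $\varphi x=x*0$ and $\psi y=0*y$ lie in $H$, and $x*y-\varphi x-\psi y$ is biadditive. Write it as $B(\varphi x,\psi y)$. The linear parts of the two mappings are $\lambda_{\varphi x}\psi$ and $\rho_{\psi y}\varphi$. Hence all multiplications of $B$ lie in $H$. If $u=v=1$, then $\varphi=\psi=1$.

(ii) For $z\in N$, the solution of $x*y=z$ is $y=R_v^{-1}M_{z(uv)}R_u(x)$. This is the action of an element of $G_N$. Therefore $\psi y$ is an affine function of $\varphi x$.

(iii) The cosets of an $H$-invariant subgroup $V_0$ form a $G_N$-invariant partition of $N$. Their images under $G$ form a $G$-invariant partition of $Q$. Thus $V_0$ is a normal subloop of $Q$.
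\end{proof}

\subsection{Products on a plane}

The \emph{multiplication spaces} of a product $B$ are $\{\ell_x;\;x\in V\}$ and $\{r_x;\;x\in V\}$. If $B$ is quasiregular and bilinear over a field $F$, then no element $w$ of a multiplication space has a nonzero eigenvalue in $F$, because $1+tw$ is invertible for all $t\in F$.

\begin{lemma}\label{Lm:Plane}
Every nonzero quasiregular product on $V=\F_p^2$ has the form $B(x,y)=f(x)f(y)u$, where $f$ is a nonzero linear form and $0\ne u\in\ker f$.
\end{lemma}

\begin{proof}
Let $W$ be a multiplication space. For $v\ne0$ we have $v\notin Wv$, so $\dim Wv\le1$. Suppose that $\dim W\ge2$. Then each $v\neq0$ is annihilated by a nonzero element of $W$. Both eigenvalues of this element lie in $\F_p$, so it is nilpotent. Taking for $v$ the two basis vectors, we find both off-diagonal matrix units in $W$. But their sum has eigenvalue $1$, a contradiction.

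Both multiplication spaces therefore have dimension $1$, and $B(x,y)=f(x)f'(y)u$ for some nonzero $f$, $f'$, $u$. The absence of nonzero eigenvalues gives $f(u)=f'(u)=0$. Hence $f'$ is a multiple of $f$, and we rescale $u$.
\end{proof}

\section{Proof of the theorem on irreducible groups}\label{Sc:Proof}

Let $V$, $\B$, $H$ and $F$ be as in Theorem \ref{Th:Irreducible}. The multiplications of the members of $\B$ will be called \emph{generators}. Replacing a product by its opposite does not change $H$, so every statement about the $\lambda_x$ has a counterpart for the $\rho_x$.

By Schur's lemma, $F$ is a division ring. For $c\in F$ and $B\in\B$ we have $B(cx,y)=cB(x,y)=B(x,cy)$. Thus $cdB(x,y)=B(dx,cy)=dcB(x,y)$ for $c,d\in F$, and since $B\neq0$, it follows that $F$ is a field. Every multiplication space $W$ of a member of $\B$ is a nonzero $F$-subspace of $\End_F(V)$ with $1+W\subseteq H$ and $W\cap F=0$. In particular, $H\not\le F^*$.

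As in the classical theory of solvable linear groups, we treat abelian normal subgroups first, and then normal subgroups of class two. Clifford's theorem is not available in infinite dimension. We use instead the linear relations among the elements of $1+W$.

\subsection{Auxiliary lemmas}

An \emph{invariant subring} is a commutative $F$-subalgebra $C$ of $\End_F(V)$ that contains $1$ and is normalized by $H$. Given $C$ and $g\in H$, let $\sigma_g(c)=gcg^{-1}$, and let $J(g)$ be the ideal of $C$ generated by all $\sigma_g(c)-c$ with $c\in C$. Every ideal containing $J(g)$ is invariant under $\sigma_g$ and $\sigma_g^{-1}$.

\begin{lemma}\label{Lm:Nilpotent}
Let $C$ be an invariant subring. If $J(g)$ is nilpotent for every generator $g$, then $C=F$.
\end{lemma}

\begin{proof}
Let $J$ be the sum of the ideals $J(g)$ over all generators $g$. It is normalized by $H$. Suppose that $J\ne0$, so that $JV=V$, and take $v\ne0$. Since the orbit $Hv$ generates $V$, we can write $v=\sum c_ih_iv$, a finite sum with $c_i\in J$ and $h_i\in H$. Choose generators $g_1,\dots,g_n$ so that all $h_i$ lie in $H_0=\langle g_1,\dots,g_n\rangle$ and all $c_i$ lie in $J_0=J(g_1)+\dots+J(g_n)$. The ideal $J_0$ is nilpotent and normalized by $H_0$. Hence $\sum c_ih_i$ is a nilpotent operator that fixes $v$, a contradiction. So $J=0$, which means that $C$ commutes with $H$.
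\end{proof}

\begin{lemma}\label{Lm:Commutative}
If $|F|>2$, then $F$ is the only invariant subring.
\end{lemma}

\begin{proof}
Let $C$ be an invariant subring, $g=1+w$ a generator, and $t\in F\smallsetminus\{0,1\}$. Then $h=1+tw=(1-t)+tg$ is a generator, too. For $c\in C$ put $a=\sigma_g(c)-\sigma_h(c)$ and $a'=\sigma_h(c)-c$. Expanding $hc=\sigma_h(c)h$ yields
\begin{displaymath}
    tag=(1-t)a'.
\end{displaymath}
Thus $ag\in C$, and for every $b\in C$ we get $a(\sigma_g(b)-b)g=agb-bag=0$. This shows that $J(g)a=0$, and hence also $J(g)a'=0$. Since $\sigma_g(c)-c=a+a'$, we conclude that $J(g)^2=0$. Now apply Lemma \ref{Lm:Nilpotent}.
\end{proof}

\subsection{Fields with more than two elements}

\begin{proposition}\label{Pr:Large}
Suppose that $|F|>2$ and that $H$ has a solvable normal subgroup not contained in $F^*$. Then $V\cong\F_3^2$.
\end{proposition}

\begin{proof}
Take the last term of the derived series of this subgroup that is not contained in $F^*$, and let $K$ be its product with $F^*$. Then $H$ normalizes $K$, and $K'\le F^*$. The span of $Z(K)$ is an invariant subring, so $Z(K)=F^*$ by Lemma \ref{Lm:Commutative}. In particular $K'\ne1$.

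Let $\bar K=K/F^*$. Each coset $b\in\bar K$ spans a line $E_b$ in $\End_F(V)$, on which conjugation by $m\in K$ acts as a scalar $\chi_m(b)$. This scalar is multiplicative in $m$ and in $b$. As $Z(K)=F^*$, distinct cosets $b$ give distinct characters $m\mapsto\chi_m(b)$ of $K$. Therefore the algebra $E$ spanned by $K$ is the direct sum of the lines $E_b$, and every subspace of $E$ invariant under conjugation by $K$ is a sum of some of these lines. The nonzero elements of $E_b$ are invertible. It follows that $E$ is simple, and that for every finite subgroup $D\le\bar K$ the algebra $E_D=\bigoplus_{b\in D}E_b$ has zero radical. For $g\in E$, let $g_b$ be the component of $g$ in $E_b$, and let $\supp(g)=\{b;\;g_b\ne0\}$.

\smallskip
\emph{Step 1. Every multiplication space $W$ either lies in $E$ or commutes with $K$.}

Let $g\in1+W$, $t\in F\smallsetminus\{0,1\}$ and $h=(1-t)+tg\in H$. For $m\in K$ there are $\alpha,\beta\in K$ with $mgm^{-1}=\alpha g$ and $mhm^{-1}=\beta h$. Conjugating the definition of $h$ by $m$, we obtain
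\begin{displaymath}
    t(\beta-\alpha)g=(1-t)(1-\beta).
\end{displaymath}
If $\alpha=\beta$, then $\alpha=\beta=1$ and $g$ commutes with $m$. If $\alpha\ne\beta$, then $\{e\in E;\;eg\in E\}$ is nonzero. This set is a two-sided ideal of $E$ because $g$ normalizes $E$, so $g\in E$. Thus $W$ is the union of $W\cap E$ and of the centralizer of $K$ in $W$. It must coincide with one of these two subspaces.

\smallskip
\emph{Step 2. If $g\in E\cap H$, then $\supp(g)$ is a coset of a finite subgroup $D_g\le\bar K$, and for every $a\in D_g$ there is $m\in K$ such that $mgm^{-1}\in E_ag$.}

Since $\bar K$ is abelian, $m\mapsto mgm^{-1}g^{-1}F^*$ is a homomorphism $K\to\bar K$. Let $D_g$ be its image and $K_0$ its kernel. Conjugation by $m$ preserves supports. Hence $\supp(g)$ is a union of cosets of $D_g$, and $D_g$ is finite. For $m\in K_0$, the element $mgm^{-1}$ is a scalar multiple of $g$, so $\chi_m$ is constant on $\supp(g)$. Fix $b_0\in\supp(g)$. The functions $m\mapsto\chi_m(bb_0^{-1})$, for $b\in\supp(g)$, are then distinct characters of $K/K_0\cong D_g$. Therefore $|\supp(g)|\le|D_g|$.

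\smallskip
\emph{Step 3. Let $W\subseteq E$ be a multiplication space. Then $D(w)=\supp(w)\cup\{1\}$ is a nontrivial finite group for every $0\ne w\in W$, and $\dim W=1$.}

Since $|F|>2$, there is $t\ne0$ for which $1+tw$ has support $D(w)$. So $D(w)$ is a group by Step 2, and it is nontrivial because $w\notin F$.

Suppose that $b\in D(w)\smallsetminus D(w')$ and $b'\in D(w')\smallsetminus D(w)$. Then $b,b'\in D(w+w')$, and so $bb'\in D(w+w')\subseteq D(w)\cup D(w')$, which is impossible. The groups $D(w)$ therefore form a chain. If $b\neq1$ belongs to the smallest one, then $w\mapsto w_b$ is an injective linear mapping $W\to E_b$.

\smallskip
\emph{Step 4. Conclusion.}

As $K\ne F^*$, some multiplication space of some $B\in\B$ does not commute with $K$. By Steps 1 and 3 it has dimension $1$. The other multiplication space of $B$ then contains an operator $w$ of rank $1$. If $w$ commuted with $K$, its image would be a $K$-invariant line, on which the nontrivial group of scalars $K'$ would act trivially. So this multiplication space also lies in $E$, by Step 1.

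Having rank $1$ and no nonzero eigenvalue, $w$ satisfies $w^2=0$. Put $D=D(w)$. The semisimple algebra $E_D$ contains $w$, so it is not commutative. Hence $D$ is not cyclic, and $|D|\ge4$. Then $|D|-1$ does not divide $|D|$, and by Step 2 no element $1+tw$ has support $D\smallsetminus\{1\}$. This forces $w_1=0$.

Fix $t\in F\smallsetminus\{0,1\}$, and let $g=1+w$, $h=1+tw$. Both have support $D$, and $h_b=\varepsilon(b)g_b$, where $\varepsilon(1)=1$ and $\varepsilon(b)=t$ for $b\ne1$. Let $1\ne a\in D$. By Step 2 there are $m,n\in K$, $\alpha\in E_a$ and $\kappa\in F^*$ such that $mgm^{-1}=\alpha g$ and $nhn^{-1}=\kappa\alpha h$. Comparing the components in $E_{ab}$ gives
\begin{displaymath}
    \varepsilon(ab)/\varepsilon(b)=\kappa\,\chi_m(ab)/\chi_n(ab)\qquad(b\in D).
\end{displaymath}
As a function of $b$, the right hand side is a constant multiple of a character of $D$, so it attains each of its values equally often. The left hand side equals $t$ at $b=1$, equals $t^{-1}$ at $b=a^{-1}$, and equals $1$ at the remaining $|D|-2\ge2$ points. Hence $t=t^{-1}$ and $|D|=4$.

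Since $t$ was arbitrary, $F=\F_3$. The noncommutative semisimple algebra $E_D$ has dimension $4$, so it is the algebra of $2\times2$ matrices over $\F_3$, and $V$ is a direct sum of copies of its natural module. There is only one copy, because $w$ has rank $1$.
\end{proof}

\subsection{The field with two elements}

Assume throughout this subsection that $F=\F_2$. The three-term relations used above are then vacuous, and we use the four-term relations $1+\lambda_x+\lambda_z+\lambda_{x+z}=0$ instead.

Let $C$ be an invariant subring. When $B\in\B$ is fixed, we write $J_x=J(\lambda_x)$. For every generator $g=1+w$ and $c\in C$ we have
\begin{equation}\label{Eq:Commutator}
    (\sigma_g(c)+c)g=wc+cw.
\end{equation}
For $g=\rho_y$ and $d=\sigma_g(c)+c$ this reads
\begin{equation}\label{Eq:LeftRight}
    d\rho_y(x)=B(cx,y)+cB(x,y).
\end{equation}

\begin{lemma}\label{Lm:Dedekind}
For all $x,z\in V$,
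\begin{displaymath}
    J_z^3\subseteq J_x+J_{x+z},\qquad (J_zJ_{x+z})^2\ell_x=0,\qquad (J_zJ_x)^2(\ell_x+\ell_z)=0.
\end{displaymath}
\end{lemma}

\begin{proof}
We imitate the usual proof of Dedekind's lemma on the independence of characters. Let $g_0=1$, $g_1=\lambda_x$, $g_2=\lambda_z$, $g_3=\lambda_{x+z}$, and put $\delta_{ij}(c)=\sigma_{g_i}(c)+\sigma_{g_j}(c)$. Suppose that $\sum_i a_ig_i=0$ with $a_i\in C$. Multiply this relation by $c$ on the right, multiply it by $\sigma_{g_j}(c)$ on the left, and add the results. We get $\sum_i a_i\delta_{ij}(c)g_i=0$, a relation from which $g_j$ has been eliminated.

Start with $\sum g_i=0$. Eliminating $g_1,g_2,g_3$ gives $J_xJ_zJ_{x+z}=0$. Eliminating $g_0,g_1,g_3$ gives $\delta_{20}(a)\delta_{21}(b)\delta_{23}(c)=0$ for all $a,b,c\in C$. Modulo $J_x+J_{x+z}$, both $\delta_{21}$ and $\delta_{23}$ agree with $\delta_{20}$, and the first assertion follows.

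Eliminating $g_2,g_3$ gives
\begin{displaymath}
    \delta_{02}(a)\delta_{03}(b)+\delta_{12}(a)\delta_{13}(b)\lambda_x=0.
\end{displaymath}
The two coefficients are congruent modulo $J_x$, an ideal annihilated by $J_zJ_{x+z}$. Hence $J_zJ_{x+z}\delta_{02}(a)\delta_{03}(b)(1+\lambda_x)=0$, which is the second assertion. For the third one, replace $x$ with $x+z$.
\end{proof}

An operator $c$ is \emph{locally nilpotent} if every vector is annihilated by a power of $c$.

\begin{lemma}\label{Lm:Reduced}
An invariant subring contains no nonzero locally nilpotent operator.
\end{lemma}

\begin{proof}
The locally nilpotent operators in an invariant subring form an ideal $\n$ normalized by $H$. We work in the invariant subring $C=\F_2+\n$, where all ideals $J(g)$ lie in $\n$. By Lemma \ref{Lm:Nilpotent} and by symmetry, it suffices to prove that $J=J_z$ is nilpotent, for any $B\in\B$ and $z\in V$.

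Fix $a,b,c\in\n$ and $y\in V$, and put $d=\sigma_{\rho_y}(c)+c$. Define $x_0,x_1,x_2\in V$ by
\begin{displaymath}
    x_0=z,\qquad \rho_y(x_1)=a\rho_y(z),\qquad\rho_y(x_2)=ba\rho_y(z),
\end{displaymath}
and let $X=\{x_i,\,cx_i;\;i=0,1,2\}$. For a function $f:X\to\F_2$ put
\begin{displaymath}
    I_f=\prod_{f(x)=0}(JJ_{x+z})^2\prod_{f(x)=1}(JJ_x)^2.
\end{displaymath}
Let $\pi$ be the projection of $V$ onto the $C$-module $U=V/\{v;\;I_fv=0\}$, and let $u=\pi B(z,y)$. The elements of $1+\n$ act injectively on $U$.

By Lemma \ref{Lm:Dedekind}, $\pi B(x,y)=f(x)u$ for $x\in X$. Let $v=d\pi\rho_y(z)$. By \eqref{Eq:LeftRight}, applied to $x_0$, $x_1$ and $x_2$, we have $v=(f(cz)+c)u$, and all three vectors $v$, $av$, $bav$ lie in $\F_2u+\F_2cu$. They are thus linearly dependent. The first of them that occurs in a dependence relation is annihilated by an element of $1+\n$, so it vanishes. In every case $bav=0$. Thus $(f(cz)+c)bau=0$, and for either value of $f(cz)$ we get $abcu=0$.

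We have shown that $I_f\,abc\,B(z,y)=0$ for every $f$. By Lemma \ref{Lm:Dedekind},
\begin{displaymath}
    J^{11}\subseteq J^2(J_x+J_{x+z})^3\subseteq(JJ_x)^2+(JJ_{x+z})^2
\end{displaymath}
for every $x$. As $|X|\le6$, this gives $J^{66}\subseteq\sum_fI_f$, and so $J^{66}abc\,B(z,y)=0$. The elements $a,b,c,y$ were arbitrary and $J\subseteq\n$, whence $J^{69}\ell_z=0$. Finally, \eqref{Eq:Commutator} yields $J^{70}=0$.
\end{proof}

\begin{proposition}\label{Pr:Two}
Suppose that $F=\F_2$ and that $H$ has an abelian normal subgroup $K\ne1$. Then $V\cong\F_2^2$.
\end{proposition}

\begin{proof}
Let $C$ be the invariant subring spanned by $K$. Since $C\ne F$, there are a generator $g_0$ and an element $0\ne c_0\in J(g_0)$. By Lemma \ref{Lm:Reduced}, some $v_0\in V$ is annihilated by no power of $c_0$. Choose a prime ideal $\p$ of $C$ that contains the annihilator of $v_0$ but does not contain $c_0$. Let
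\begin{displaymath}
    T=\{v\in V;\;sv=0\text{ for some }s\in C\smallsetminus\p\},
\end{displaymath}
and let $\pi:V\to U=V/T$ be the projection. Then $U$ is a nonzero $C$-module on which all elements of $C\smallsetminus\p$ act injectively.

We claim that if $g$ is a generator with $J(g)\not\subseteq\p$, then $|U|=4$ and $gT=T$. This will finish the proof. Indeed, the claim applies to $g_0$. A generator with $J(g)\subseteq\p$ normalizes $\p$, so it also preserves $T$. Hence $T=0$ by irreducibility, and $|V|=4$.

To prove the claim, we may assume that $g=\lambda_z$ for some $B\in\B$ and $z\in V$. By Lemma \ref{Lm:Dedekind}, for every $x$ at least one of $J_x$, $J_{x+z}$ is not contained in $\p$, and consequently
\begin{equation}\label{Eq:RankOne}
    \pi\ell_x\in\{0,\pi\ell_z\}\qquad\text{for all }x\in V.
\end{equation}
Moreover $\pi\ell_z\ne0$, for otherwise \eqref{Eq:Commutator} would give $J_zU=0$. Write $\pi\ell_x=f(x)\pi\ell_z$ with $f(x)\in\F_2$, and choose $y$ so that $u=\pi B(z,y)\neq0$.

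If all elements of $K$ were congruent to $1$ modulo $\p$, then $J(g)\subseteq\p$. So there is $c\in K$ such that neither $c$ nor $c+1$ lies in $\p$. In particular, $U$ has no submodule of order $2$. Let $d=\sigma_{\rho_y}(c)+c$. By \eqref{Eq:LeftRight},
\begin{displaymath}
    d\pi\rho_y(x)=(f(cx)+f(x)c)u\qquad\text{for all }x\in V,
\end{displaymath}
and this vector is nonzero for $x=z$. Hence $dU$ is a nonzero submodule contained in $\F_2u+\F_2cu$. It must be simple of order $4$. Its annihilator is a maximal ideal contained in $\p$, so it equals $\p$. The same argument with $c^2$ and $d^2$ in place of $c$ and $d$ shows that $d^2U\ne0$. Therefore $d\notin\p$.

It follows that $U\cong dU$ is simple of order $4$, and also that $J(\rho_y)\not\subseteq\p$. The counterpart of \eqref{Eq:RankOne} for $\rho_y$ says that $\pi r_{y'}\in\{0,\pi r_y\}$ for all $y'\in V$. Evaluating at $z$, we get $\pi\ell_zV=\{0,u\}$. Now $gT$ is a $C$-submodule of $V$, and $\pi(gT)=\pi(\ell_zT)$ has at most two elements. So $\pi(gT)=0$. Since $T$ and $gT$ both have index $4$, they coincide.
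\end{proof}

\subsection{Irreducible groups and simple loops}

\begin{proof}[Proof of Theorem \ref{Th:Irreducible}]
We have seen that $F$ is a field and $H\not\le F^*$. If (a) fails, then Propositions \ref{Pr:Large} and \ref{Pr:Two} give $V\cong\F_p^2$ with $p\in\{2,3\}$. By Lemma \ref{Lm:Plane}, $H$ is generated by transvections. As $H$ is irreducible, two of them fix different lines, and these two generate $\SL_2(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Simple}]
(i) Let $S\ne1$ be a solvable normal subgroup of $\mlt Q$, and let $A$ be the last nontrivial term of its derived series. Then $A(1)=Q$ by simplicity. By Lemma \ref{Lm:Coordinates}, $Q=V_B$ and $\mlt Q=V\rtimes H$ with $H$ irreducible. The group $H$ is generated by the linear parts of the translations of $Q$, that is, by the multiplications of $B$. We have $B\ne0$, since $Q$ is not an abelian group.

Apply Theorem \ref{Th:Irreducible} to $\B=\{B\}$. Case (b) cannot occur, because by Lemma \ref{Lm:Plane} the multiplications of a single product on $\F_p^2$ have a common nonzero fixed vector. Hence $S\le V\rtimes F^*$ is metabelian. Since $H\not\le F^*$, we have $S\ne\mlt Q$.

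(ii) Every section of $Q$ has a solvable multiplication group, so (i) applies.
\end{proof}

\section{Total multiplication groups}\label{Sc:Total}

For abelian normal subgroups of $\totmlt Q$, Lemma \ref{Lm:Coordinates}(ii) imposes an additional condition on the product. This condition is very restrictive.

\begin{proposition}\label{Pr:Total}
Let $B$ be a quasiregular product on $V$ such that all mappings $M_z$ of the loop $V_B$ are affine. Then $V_B$ has derived length at most $2$. If $V$ has no elements of order $2$, then $B(x,x)=0$ for all $x\in V$.
\end{proposition}

\begin{proof}
Write $\lambda_x^{-1}=1+s_x$ and $n(x)=s_x(x)$. Then
\begin{displaymath}
    M_z(x)=\lambda_x^{-1}(z-x)=z-x+s_x(z)-n(x).
\end{displaymath}
Taking $z=0$ we see that $n$ is additive, and then also $x\mapsto s_x$ is additive. The operator
\begin{displaymath}
    q_x=\ell_x+s_x=-\ell_xs_x=-s_x\ell_x
\end{displaymath}
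is thus additive in $x$. Both $n(x)$ and $q_x$ are unchanged when $x$ is replaced by $-x$, so $2n(x)=0$ and $2q_x=0$. If $V$ has no elements of order $2$, we get $B(x,x)=q_x(x)-n(x)=0$.

In general, the additivity of $n$ and $q$ gives
\begin{equation}\label{Eq:Skew}
    s_x(y)=-s_y(x),\qquad \ell_xs_y=-\ell_ys_x,\qquad s_x\ell_y=-s_y\ell_x.
\end{equation}
Hence $q_x\ell_y=-\ell_xs_x\ell_y=\ell_xs_y\ell_x=-\ell_ys_x\ell_x=\ell_yq_x$. So $q_x$ commutes with all $\ell_y$, and therefore with all $s_y$ and $q_y$. Also,
\begin{equation}\label{Eq:q}
    \ell_y(n(x))=\ell_ys_x(x)=-\ell_xs_y(x)=\ell_xs_x(y)=-q_x(y),
\end{equation}
so $1-q_x=\rho_{n(x)}$ is invertible.

Let $c=q_z$. Then $s_{cx}(y)=-s_y(cx)=cs_x(y)$. Thus $s_{cx}=cs_x$ and $n(cx)=c^2n(x)$, and \eqref{Eq:q} gives $q_{cx}=c^2q_x$. The middle identity of \eqref{Eq:Skew} can be written as
\begin{displaymath}
    q_xs_y+q_ys_x=s_xs_y+s_ys_x.
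\end{displaymath}
Replace $x$ with $cx$ and subtract $c$ times the original identity. The result is $(c^2-c)q_xs_y=0$. Since $1-c$ is invertible and $q_y=-s_y\ell_y$, we obtain
\begin{equation}\label{Eq:Cube}
    q_zq_xs_y=0=q_zq_xq_y\qquad\text{for all }x,y,z\in V.
\end{equation}

We now regard $V$ as a nonassociative ring, writing $xy=B(x,y)$. Let $I=\sum_zq_z(V)$. Then $2I=0$ and $VI\subseteq I$. For $c=q_z$, the operator $\ell_{cx}=c(cq_x-s_x)$ maps $V$ into $I$, and it annihilates $I$ by \eqref{Eq:Cube}. So $I$ is an ideal with $I^2=0$.

Modulo $I$ we have $s_x=-\ell_x$, and \eqref{Eq:Skew} gives $xy\equiv-yx$ and $x(yz)\equiv-y(xz)$. Then $(xy)z\equiv-z(xy)\equiv x(zy)\equiv-x(yz)$. Applying this rule five times, we get
\begin{displaymath}
    (xy)(zw)\equiv-((xy)z)w\equiv(x(yz))w\equiv-x((yz)w)\equiv x(y(zw))\equiv-(xy)(zw).
\end{displaymath}
Thus $2V^2V^2\subseteq I$, and $4V^2V^2=0$. The ideal $I_1=I+2V^2$ therefore satisfies $I_1^2=0$, and the ring $V/I_1$ is commutative and associative. Consequently, the projection $V\to V/I_1$ maps $V_B$ homomorphically onto an abelian group. Its kernel $I_1$ is an abelian group as well, because $\circ$ agrees with $+$ on it.
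\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Total}]
We use induction on $d$, the case $d=0$ being trivial. Let $A$ be the last nontrivial term of the derived series of $S$, and let $N=A(1)$. By Lemma \ref{Lm:Coordinates} and Proposition \ref{Pr:Total}, $N$ has derived length at most $2$. The group $A$ fixes every coset of $N$, so the image of $S$ in $\totmlt{Q/N}$ has derived length at most $d-1$. By induction, $S(1)/N$ has derived length at most $2d-2$.
\end{proof}

A loop has the \emph{inverse property} if every $x$ has an inverse $x^{-1}$ with $L_{x^{-1}}=L_x^{-1}$ and $R_{x^{-1}}=R_x^{-1}$. Moufang loops are examples.

\begin{corollary}\label{Cr:IP}
If $Q$ is an inverse property loop and $\mlt Q$ is solvable of derived length $d$, then $Q$ is classically solvable of derived length at most $2d$.
\end{corollary}

\begin{proof}
The inversion $\iota$ satisfies $\iota^2=1$, $\iota L_x\iota=R_x^{-1}$ and $M_x=\iota L_x^{-1}$. Hence $\mlt Q\unlhd\totmlt Q$.
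\end{proof}

\section{Finite loops and congruence solvability}\label{Sc:Finite}

\begin{proposition}\label{Pr:Admissible}
Let $V$ be a finite vector space over $\F_p$, and let $H\le\GL(V)$ be irreducible and solvable. A product $B$ on $V$ has all its multiplications in $H$ if and only if it is $H$-admissible.
\end{proposition}

\begin{proof}
The multiplications of a nonzero admissible product lie in $\prod\SL(V_i)\le H$.

Conversely, let $B\ne0$ have all its multiplications in $H$. For $h\in H$ put $B^h(x,y)=hB(h^{-1}x,h^{-1}y)$. The multiplications of $B^h$ are the conjugates by $h$ of those of $B$. Thus the multiplications of all the products $B^h$ generate a normal subgroup $H_0\ne1$ of $H$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_k$ with irreducible $H_0$-modules $V_i$. None of them is trivial, since the fixed space of $H_0$ is a proper $H$-invariant subspace.

We have $B^h(V_i,V_j)\subseteq V_i\cap V_j$, so every $B^h$ is the direct sum of its restrictions to the $V_i$. It follows that $H_0=H_1\times\dots\times H_k$, where $H_i\le\GL(V_i)$ is generated by the multiplications of the nonzero restrictions to $V_i$. Each $H_i$ is nontrivial, irreducible and solvable. Case (a) of Theorem \ref{Th:Irreducible} is impossible for a solvable group. Hence $p\in\{2,3\}$, $V_i$ is a plane, and $H_i=\SL(V_i)$. The form of $B$ is given by Lemma \ref{Lm:Plane}.
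\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Structure}]
Suppose that $G=\mlt Q$ is solvable. Then so is $\mlt{Q/N}$. The kernel of the action of $G$ on $Q/N$ contains $L_x$ for all $x\in N$, so it is nontrivial. Let $A$ be the last nontrivial term of its derived series. Then $1\ne A(1)\subseteq N$, and hence $A(1)=N$. In the notation of Lemma \ref{Lm:Coordinates}, the group $H$ is solvable and irreducible, and therefore $V$ is an elementary abelian $p$-group.

Choose a transversal to $N$ that contains $1$. For $u$ in the transversal and $x\in N$, identify $xu$ with $(x,Nu)$. If $u,v,w$ belong to the transversal and $uv\in Nw$, then
\begin{displaymath}
    (xu)(yv)=(x*y)(uv)=\gamma(x*y)\cdot w,
\end{displaymath}
where $\gamma=R_w^{-1}R_{uv}\in G_N$. On $V$ we have $\gamma(z)=hz+\theta$ for some $h\in H$ and $\theta\in V$. By Lemma \ref{Lm:Coordinates}(i),
\begin{displaymath}
    \gamma(x*y)=h\varphi x+h\psi y+B^h(h\varphi x,h\psi y)+\theta,
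\end{displaymath}
and $B^h$ is $H$-admissible by Proposition \ref{Pr:Admissible}. This is \eqref{Eq:Extension}.

Conversely, under \eqref{Eq:Extension} every translation of $Q$ maps each set $V\times r$ onto another such set by an element of $V\rtimes H$. Hence $\mlt Q$ embeds into the solvable wreath product $(V\rtimes H)\wr\mlt{Q/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Congruence}]
Suppose that $\mlt Q$ is solvable and $Q$ is not congruence solvable. A maximal chain of normal subloops then yields a quotient $P$ of $Q$ with a minimal normal subloop $N$ that is not abelian in $P$. We have $N\ne P$, for otherwise $P$ would be an abelian group by Theorem \ref{Th:Simple}.

(i) Write $P$ in the form \eqref{Eq:Extension}, with $V$ and $H$ as in the previous proof. By (F2), some $B_{r,s}$ is nonzero. So $p\in\{2,3\}$, $|N|=p^{2k}$, and the section $V\rtimes H$ of $\mlt Q$ contains $V_1\rtimes\SL(V_1)$.

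(ii) The previous proof works equally well with the solvable group $G=\totmlt P$, and again some product $B$ of Lemma \ref{Lm:Coordinates} is nonzero and admissible. A nonzero admissible product satisfies $B(x,x)\ne0$ for some $x$. By Lemma \ref{Lm:Coordinates}(ii) and Proposition \ref{Pr:Total}, we must have $p=2$.

The exceptions are constructed in Example \ref{Ex:Orders} below.
\end{proof}

\begin{corollary}\label{Cr:Odd}
Let $Q$ be a finite loop.
\begin{enumerate}
\item[(i)] If $\mlt Q$ has odd order, then $Q$ is congruence solvable.
\item[(ii)] Suppose that $|Q|$ is not a proper multiple of $4$ or of $9$. Then $\mlt Q$ is solvable if and only if $Q$ is congruence solvable and $\inn Q$ is solvable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Groups of odd order are solvable \cite{FT}, and both exceptional groups of Theorem \ref{Th:Congruence}(i) have even order.

(ii) The direct implication follows from Theorem \ref{Th:Congruence}(i). For the converse we use induction on $|Q|$. Let $N\ne1$ be abelian in $Q$. As $\inn{Q/N}$ is a quotient of $\inn Q$, the group $\mlt{Q/N}$ is solvable by induction. By (F2), the stabilizer of $N$ in $\mlt Q$ induces an affine group $N\rtimes H$ on $N$, where $H$ is a quotient of $\inn Q$. This group is solvable, and by transitivity so are the groups induced on the other cosets. Hence the kernel of $\mlt Q\to\mlt{Q/N}$ is solvable.
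\end{proof}

\section{Examples and counterexamples}\label{Sc:Examples}

\subsection{The exceptional orders}

\begin{example}\label{Ex:Orders}
Let $p\in\{2,3\}$ and $m\ge2$, and let $e_1,e_2$ be the standard basis of $V=\F_p^2$. Define a loop $Q$ on $V\times\Z_m$ by
\begin{displaymath}
    (x,i)(y,j)=(x+y+B_{i,j}(x,y),\,i+j),
\end{displaymath}
where $B_{1,0}(x,y)=x_1y_1e_2$, $B_{1,1}(x,y)=x_2y_2e_1$, and $B_{i,j}=0$ in all other cases. Then $\mlt Q\le(V\rtimes\SL_2(p))\wr\Z_m$ is solvable. If $p=2$, then $\totmlt Q\le S_4\wr\totmlt{\Z_m}$ is solvable, too.

Let $N=V\times0$. Take $a=(x,0)$, $s=(0,1)$, $u=(y,j)$ and $v=(0,j)$. Then
\begin{displaymath}
    R_{u,s}(a)=(x+B_{1,j}(x,y),\,0),\qquad R_{v,s}(a)=(x,0).
\end{displaymath}
By (F1), $[N,N]_Q$ contains $(e_1,0)$ and $(e_2,0)$. Thus $[N,N]_Q=N$, and $N\le Q^{(i)}$ for all $i$. The loop $Q$ has order $p^2m$ and is not congruence solvable.
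\end{example}

\subsection{Vesanen's theorem fails for infinite loops}

Grassmann envelopes of small superalgebras are a well known source of counterexamples in nonassociative algebra; see Shestakov \cite{Sh}. We use a superalgebra of dimension $(1|1)$, together with the fact that the supergroup $\GL(1|1)$ is solvable, which we verify directly.

\begin{construction}\label{Cn:Grassmann}
Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a locally nilpotent associative $\Z_2$-graded ring in which $\Lambda_0$ is central and $\xi^2=0$ for all $\xi\in\Lambda_1$. Define $Q(\Lambda)$ on the set $\Lambda_0\times\Lambda_1$ by
\begin{displaymath}
    (a,\xi)\circ(b,\eta)=(a+b+\xi\eta,\ \xi+\eta+a\eta).
\end{displaymath}
\end{construction}

\begin{lemma}\label{Lm:GrassmannMlt}
$Q(\Lambda)$ is a loop, and $\mlt{Q(\Lambda)}$ is solvable of derived length at most $4$.
\end{lemma}

\begin{proof}
Adjoin a unit to $\Lambda$, and let $\Gamma$ consist of the matrices $\left(\begin{smallmatrix}s&\xi\\ \eta&t\end{smallmatrix}\right)$ with $s,t\in1+\Lambda_0$ and $\xi,\eta\in\Lambda_1$. It is a group because $\Lambda$ is locally nilpotent, and it acts on the columns $V=\Lambda_0\times\Lambda_1$. The product $B((a,\xi),(b,\eta))=(\xi\eta,a\eta)$ has multiplications
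\begin{displaymath}
    \lambda_{(a,\xi)}=\begin{pmatrix}1&\xi\\0&1+a\end{pmatrix},\qquad
    \rho_{(b,\eta)}=\begin{pmatrix}1&-\eta\\ \eta&1\end{pmatrix}
\end{displaymath}
in $\Gamma$. So $Q(\Lambda)=V_B$ is a loop whose translations are induced by elements of $V\rtimes\Gamma$. It remains to show that $\Gamma$ has derived length at most $3$.

For $\alpha,\beta\in\Lambda_1$ and $e\in1+\Lambda_0$ put
\begin{displaymath}
    m(\alpha,\beta)=\begin{pmatrix}1+\alpha\beta&\alpha\\ \beta&1\end{pmatrix},\qquad
    d(e)=\begin{pmatrix}e&0\\0&1\end{pmatrix}.
\end{displaymath}
Matrix multiplication gives
\begin{displaymath}
    m(\alpha,\beta)m(\gamma,\delta)=(1+\beta\gamma)\,m(\alpha+\gamma,\beta+\delta),\qquad
    d(e)m(\alpha,\beta)d(e)^{-1}=m(e\alpha,e^{-1}\beta).
\end{displaymath}
The matrices $t\,m(\alpha,\beta)$ with $t\in1+\Lambda_0$ therefore form a subgroup $\Gamma_1$ of nilpotency class at most $2$, normalized by the abelian group of all $d(e)$. Finally, every element of $\Gamma$ can be factored as
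\begin{displaymath}
    \begin{pmatrix}s&\xi\\ \eta&t\end{pmatrix}=t\,m(t^{-1}\xi,\,t^{-1}e^{-1}\eta)\,d(e),\qquad\text{where }e=st^{-1}-\xi\eta t^{-2}.
\end{displaymath}
Hence $\Gamma_1\unlhd\Gamma$, and $\Gamma/\Gamma_1$ is abelian.
\end{proof}

\begin{lemma}\label{Lm:Perfect}
If $\Lambda_0\Lambda_1=\Lambda_1$ and $\Lambda_1\Lambda_1=\Lambda_0$, then $Q(\Lambda)$ is perfect.
\end{lemma}

\begin{proof}
Let $\phi$ be a homomorphism from $Q(\Lambda)$ into an additively written abelian group. Put $f(a)=\phi(a,0)$ and $h(\xi)=\phi(0,\xi)$. Then $f$ is additive, and $\phi(a,\xi)=f(a)+h(\xi)$ because $(0,\xi)\circ(a,0)=(a,\xi)$. Applying $\phi$ to $(a,\xi)\circ(0,\eta)$ gives
\begin{displaymath}
    f(\xi\eta)+h(\xi+\eta+a\eta)=h(\xi)+h(\eta).
\end{displaymath}
Comparison with the case $a=0$ shows that $h(\zeta+a\eta)=h(\zeta)$ for all $a\in\Lambda_0$ and $\zeta,\eta\in\Lambda_1$. The elements $a\eta$ generate $\Lambda_1$ additively, so $h=0$. Then $f(\xi\eta)=0$ for all $\xi,\eta$, and so $f=0$.
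\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Counter}]
Let $\Lambda(n)$ be the span of the monomials of positive degree in the exterior algebra over $\F_p$ with generators $e_1,\dots,e_{3^n}$, graded by the parity of the degree. The assignment $e_i\mapsto e_{3i-2}e_{3i-1}e_{3i}$ defines an embedding of graded rings $\Lambda(n)\to\Lambda(n+1)$. Let $\Lambda$ be the union of this chain, and put $Q=Q(\Lambda)$ and $Q_n=Q(\Lambda(n))$. Lemma \ref{Lm:GrassmannMlt} applies to all these loops.

(i) Every monomial of $\Lambda(n)$ has degree at least $3$ in $\Lambda(n+1)$. Hence $\Lambda_0\Lambda_1=\Lambda_1$ and $\Lambda_1\Lambda_1=\Lambda_0$, and $Q$ is perfect by Lemma \ref{Lm:Perfect}.

(ii) The loop $Q_n$ has $p$-power order, and the powers of the nilpotent ring $\Lambda(n)$ give a central series in it. The derived subloop of an ascending union is the union of the derived subloops, so $Q=Q^{[i]}=\bigcup_nQ_n^{[i]}$ for every $i$. The derived lengths of the loops $Q_n$ are therefore unbounded.

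(iii) We write the countable loop $Q$ multiplicatively. Let $\theta_{2,1},\theta_{2,2},\dots$ be a list of its elements, and let $\theta_{i,j}=1$ for all other $(i,j)\in\Z^2$. Define a loop $P$ on $Q\times\Z$ by
\begin{displaymath}
    (x,i)(y,j)=((xy)\theta_{i,j},\,i+j).
\end{displaymath}
The group $\mlt P$ embeds into the unrestricted wreath product of $\mlt Q$ by $\Z$, so it is solvable. The loop $P$ is not classically solvable, as it contains $Q\times0\cong Q$. The subloop generated by $(1,1)$ contains $L_{(1,1)}^j(1,0)=(1,j)$ for all $j\in\Z$, and hence also $((1,2)(1,j))/(1,j+2)=(\theta_{2,j},0)$. Since $(x,0)(1,j)=(x,j)$, this subloop is $P$.
\end{proof}

The number $4$ in Theorem \ref{Th:Counter} cannot be lowered to $2$. Indeed, suppose that $G=\mlt Q$ is metabelian, and apply Lemma \ref{Lm:Coordinates} to $A=G'$. Then $\mlt{Q/N}$ is abelian, so $Q/N$ is an abelian group. The group $H$ is abelian, too, so every $\ell_x$ commutes with every $r_y$, and the product $B$ is associative. Thus $N=V_B$ is a group. It is solvable because it embeds into $\mlt N$, a section of $G$. One case is left undecided.

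\begin{problem}
Is every loop whose multiplication group has derived length $3$ classically solvable?
\end{problem}

The perfect loop constructed above is a union of centrally nilpotent subloops. This suggests a possible refinement of Theorem \ref{Th:Simple}(ii).

\begin{problem}
Does every loop with a solvable multiplication group have a finite chain of normal subloops with locally centrally nilpotent factors?
\end{problem}

\end{document}
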